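# The stochastic ergodic theorem in L-embedded Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krengel's stochastic ergodic theorem says that the ergodic averages of a positive contraction of $L^1$ converge in measure. Noncommutative versions are known for positive maps on finite von Neumann algebras and for particular averages. We prove the theorem for arbitrary von Neumann algebras, arbitrary linear contractions and all two-sided averages of amenable semigroups. It holds, in fact, in every Banach space which is an L-summand in its bidual. In a separable von Neumann predual the averages even converge in norm after multiplication by one fixed injective operator.

## §1 Introduction

This article is concerned with ergodic averages in spaces like $L^1$, where the mean ergodic theorem fails. (Definitions are collected in §2.) If $T$ is a positive contraction of $L^1([0,1])$, the averages $\frac1n\sum_{k<n}T^kx$ need not converge in norm, nor almost everywhere [Ch]. By a theorem of Krengel [Kr1] they always converge in measure. For several commuting positive contractions see [Kr2, §6.3], and for an extension to Banach lattices see [AS].

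The noncommutative theory begins with Grabarnik and Katz [GK], who treated automorphisms of finite von Neumann algebras; see [GS] for weighted averages. Bikram and Saha [BS] obtained the theorem for actions of $\mathbb Z_+^d$ and $\mathbb R_+^d$ by positive contractions on the $L^1$-space of a finite von Neumann algebra. The recent paper [BHKS] covers unimodular amenable groups along symmetric admissible Følner sequences, again in the presence of a finite trace. These two papers combine a Neveu decomposition with a pointwise ergodic theorem. They leave open whether the stochastic ergodic theorem holds without a finite trace, without positivity, or for general amenable semigroups and averages.

We remove the three restrictions at once. Let $\mathcal S$ be a semigroup of linear contractions on the predual of a von Neumann algebra $\mathcal M$, and let $(A_\alpha)$ be a net of averages which is asymptotically invariant on both sides. We construct a contractive projection $E$ onto the fixed vectors such that $A_\alpha\varphi\to E\varphi$ in measure. For a finite trace this means convergence in $L^r$ for all $0<r<1$ (Corollary 10). The precise statement, Theorem 9, needs no trace. If $\mathcal M_*$ is separable, it provides an injective positive $h\in\mathcal M$ such that
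$$\|h(A_\alpha\varphi-E\varphi)\|+\|(A_\alpha\varphi-E\varphi)h\|\to0\qquad\text{for all }\varphi\in\mathcal M_* .$$
This contains the assertions on convergence in measure of [BS] and [BHKS]. Their pointwise results are of a different nature and are not recovered here.

No maximal inequality is used. In §3 we show that all $w^*$-cluster points of the averages have the same normal part, and that their singular parts carry all the remaining norm. This requires only that the space be L-embedded, and it gives convergence in the abstract measure topology of Pfitzner [Pf2] (Theorem 7). In §4 a minimax argument yields one operator $h$ which deals with all cluster points simultaneously. As a by-product, the Neveu decomposition extends to all $\sigma$-finite algebras. Finally, §5 shows that neither side of the invariance can be dropped and that contractivity cannot be relaxed.

## §2 Notation, Background

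Scalars are complex, subspaces are closed and operators are linear. A Banach space $X$ is regarded as a subspace of $X^{**}$. It is *L-embedded* if $X^{**}=X\oplus_1X_s$ for some subspace $X_s$; then $P$ denotes the projection onto $X$ with kernel $X_s$. Examples are reflexive spaces, preduals of von Neumann algebras, the Hardy space $H^1$ and the dual of the disc algebra. A subspace of $L^1(\mu)$, $\mu$ finite, is L-embedded if and only if its unit ball is closed in measure. For all this see [HWW, Ch. IV].

**Lemma 1** (Li, see [HWW, Th. IV.1.2]). *If $X$ and a subspace $Y\subset X$ are both L-embedded, then $Y_s=Y^{\perp\perp}\cap X_s$ under the identification $Y^{**}=Y^{\perp\perp}$.*

A sequence $(x_n)$ of nonzero vectors *spans $\ell^1$ asymptotically* if there are $\delta_n\to0$ in $[0,1[$ such that
$$\Big\|\sum c_n\frac{x_n}{\|x_n\|}\Big\|\ge\sum(1-\delta_n)|c_n|$$
for all finitely supported scalar sequences $(c_n)$. Every L-embedded space carries an *abstract measure topology* $\tau_\mu$ [Pf2, Def. 3, Th. 4]. A bounded sequence $(x_n)$ is $\tau_\mu$-convergent to $x$ exactly when each subsequence of $(x_n-x)$ has a further subsequence which is norm-null or spans $\ell^1$ asymptotically.

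**Lemma 2** ([Pf1], [Pf2, Lem. 2]). *If a subset of the unit sphere of an L-embedded space $X$ has a $w^*$-accumulation point of norm one in $X_s$, then it contains a sequence spanning $\ell^1$ asymptotically.*

Let $\mathcal M$ be a von Neumann algebra. For $a,b\in\mathcal M$ and $\varphi\in\mathcal M^*$ we put $(a\varphi)(b)=\varphi(ba)$ and $(\varphi a)(b)=\varphi(ab)$. The support projection of $h\ge0$ is $s(h)$. We use the following facts [Ta, III.2.14, III.3.8]:

- $\mathcal M^*=\mathcal M_*\oplus_1\mathcal M_s$, where $\mathcal M_s$ is the space of singular functionals. Both summands are $\mathcal M$-bimodules and both projections are positive.
- If $\rho\in\mathcal M_s$ is positive, then every nonzero projection dominates a nonzero projection on which $\rho$ vanishes.

If $\tau$ is a faithful normal semifinite trace, we identify $\mathcal M_*$ with $L^1(\mathcal M,\tau)$. The module actions then become ordinary products.

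The averages we consider are those of Eberlein [Eb].

**Definition 3.** Let $\mathcal S$ be a semigroup of contractions on a Banach space $X$. A net $(A_\alpha)$ of operators on $X$ is *$\mathcal S$-ergodic* if for all $x\in X$ and $T\in\mathcal S$:

(E1) $A_\alpha x\in\overline{\rm co}\,(\mathcal Sx)$ for all $\alpha$;

(E2) $\|TA_\alpha x-A_\alpha x\|\to0$;

(E3) $\|A_\alpha Tx-A_\alpha x\|\to0$.

The main examples are $A_\alpha x=\int T_gx\,dm_\alpha(g)$. Here $(T_g)$ is a strongly continuous representation of a semigroup by contractions, and the $m_\alpha$ are Radon probability measures with
$$\|\delta_g*m_\alpha-m_\alpha\|+\|m_\alpha*\delta_g-m_\alpha\|\to0\quad\text{for all }g.$$
Such measures exist on every amenable locally compact group and on every discrete semigroup which is left and right amenable [Da]. This covers Cesàro and Abel means, averages over boxes in $\mathbb Z_+^d$ and $\mathbb R_+^d$, and all two-sided Følner sequences. In particular it covers all symmetric Følner sequences in unimodular groups.

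Given $\mathcal S$, we write
$$F=\{y\in X\mid Ty=y\text{ for all }T\in\mathcal S\},\qquad N=\overline{\rm lin}\,\{Tx-x\mid x\in X,\ T\in\mathcal S\},$$
and $q(x)={\rm dist}(x,N)$. By (E1), each $A_\alpha$ is a contraction which fixes $F$ pointwise, and $A_\alpha x-x\in N$ for all $x$.

## §3 The ergodic theorem

The first lemma is standard and holds in any Banach space.

**Lemma 4.** *If $(A_\alpha)$ is $\mathcal S$-ergodic, then $\|A_\alpha x\|\to q(x)$ for all $x\in X$.*

*Proof:* We have $\|A_\alpha x\|\ge q(A_\alpha x)=q(x)$. By (E3) and equicontinuity, $A_\alpha w\to0$ for all $w\in N$. Hence $\limsup\|A_\alpha x\|\le\|x-w\|$ for all $w\in N$. ∎

The L-projection commutes with the biadjoint of a surjective isometry; compare the fixed point theorem of [BGM]. It need not commute with the biadjoint of a contraction, but it still respects fixed points. In $L^1$ this is a familiar step in the construction of invariant densities.

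**Lemma 5.** *Let $T$ be a contraction on an L-embedded space $X$. If $z\in X^{**}$ and $T^{**}z=z$, then $TPz=Pz$.*

*Proof:* Write $z=a+s$ and $T^{**}s=u+v$ with $a,u\in X$ and $s,v\in X_s$. Comparing components in $a+s=Ta+u+v$ gives $v=s$ and $a=Ta+u$. Thus $\|u\|+\|s\|=\|T^{**}s\|\le\|s\|$, whence $u=0$. ∎

For $x\in X$ let $K(x)$ be the set of all $z\in X^{**}$ such that

(K1) $T^{**}z=z$ for all $T\in\mathcal S$;

(K2) $z-x\in N^{\perp\perp}$;

(K3) $\|z-y\|\le q(x-y)$ for all $y\in F$.

This set is convex and $w^*$-compact, and it depends only on $\mathcal S$ and $x$.

It contains every $w^*$-cluster point of $(A_\alpha x)$, for every $\mathcal S$-ergodic net. Indeed, (K1) follows from (E2), and (K2) from $A_\alpha x-x\in N$. Condition (K3) follows from $A_\alpha x-y=A_\alpha(x-y)$, Lemma 4 and the $w^*$-lower semicontinuity of the norm.

The next proposition is the key to everything that follows.

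**Proposition 6.** *Let $X$ be L-embedded, suppose that $\mathcal S$ admits an ergodic net, and let $x\in X$. Then the function $y\mapsto q(x-y)$ has a unique minimizer $Ex$ on $F$. Put $\lambda(x)=q(x-Ex)$.*

*(a) Every $z\in K(x)$ satisfies $Pz=Ex$ and $\|z-Ex\|=\lambda(x)$.*

*(b) If $\lambda(x)>0$, there is $f\in X^*$ of norm one such that $(z-Ex)(f)=\lambda(x)$ for all $z\in K(x)$.*

*Proof:* The set $K(x)$ is not empty, because an ergodic net exists. Let $y\in F$. By the Hahn–Banach theorem there is $f_y\in N^\perp$ with $\|f_y\|\le1$ and $f_y(x-y)=q(x-y)$. By (K2),
$$(z-y)(f_y)=q(x-y)\qquad\text{for all }z\in K(x).\tag{1}$$
Together with (K3) this gives $\|z-y\|=q(x-y)$. The L-decomposition turns this equality into
$$q(x-y)=\|Pz-y\|+\|z-Pz\|\qquad\text{for all }z\in K(x),\ y\in F.\tag{2}$$
By (K1) and Lemma 5, $Pz$ belongs to $F$. So (2) shows that $Pz$ is the unique minimizer of $q(x-\cdot)$ on $F$, and that the minimum is $\|z-Pz\|$. Since the left side of (2) does not involve $z$, this proves the first assertion and (a).

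For (b) take $f=f_{Ex}$ in (1). Its norm is one by (a). ∎

**Theorem 7.** *Let $\mathcal S$ be a semigroup of contractions on an L-embedded Banach space $X$, and let $(A_\alpha)$ be an $\mathcal S$-ergodic net.*

*(a) The map $E$ is a linear contractive projection onto $F$, and $ET=E=TE$ for all $T\in\mathcal S$. It does not depend on the net.*

*(b) For all $x,y\in X$,*
$$\lim_\alpha\|A_\alpha x-y\|=\|Ex-y\|+\lambda(x).$$

*(c) If the net is a sequence, then $A_nx\to Ex$ in the abstract measure topology for all $x\in X$.*

*Proof:* (a) Fix an ultrafilter $\mathcal U$ on the index set which contains all tails. By Proposition 6,
$$Ex=P\big(w^*\text{-}\lim_{\mathcal U}A_\alpha x\big).$$
Hence $E$ is linear and contractive. It takes values in $F$ and fixes $F$ pointwise, and $ET=E$ by (E3). The description of $Ex$ as a minimizer does not refer to the net.

(b) By Lemma 4, $\|A_\alpha x-Ex\|=\|A_\alpha(x-Ex)\|\to\lambda(x)$. So the upper limit is at most $\|Ex-y\|+\lambda(x)$. Now choose a subnet which realizes the lower limit and along which $A_\alpha x$ is $w^*$-convergent, say to $z\in K(x)$. The lower limit is then at least $\|z-y\|$, which equals $\|Ex-y\|+\lambda(x)$ by Proposition 6(a).

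(c) If $\lambda(x)=0$, the convergence holds in norm. Otherwise consider, for large $n$, the unit vectors
$$u_n=\frac{A_nx-Ex}{\|A_nx-Ex\|}.$$
By Proposition 6(a), every $w^*$-cluster point of $(u_n)$ lies in $X_s$ and has norm one. By Lemma 2, each subsequence of $(u_n)$ has a further subsequence spanning $\ell^1$ asymptotically. ∎

*Remark:* The number $\lambda(x)={\rm dist}(x,F+N)$ measures exactly the failure of norm convergence. If $X$ is reflexive, then $X_s=0$ and $\lambda=0$, and Theorem 7 reduces to the classical mean ergodic theorem.

## §4 Preduals of von Neumann algebras

A singular functional is concentrated on small projections. We need this simultaneously for a whole compact family. The following lemma is a noncommutative relative of Rainwater's lemma on singular measures [Ra], and it uses the same minimax idea.

**Lemma 8.** *Let $\Sigma_1,\Sigma_2,\dots$ be nonempty $w^*$-compact convex sets of positive singular functionals on $\mathcal M$, and let $\omega$ be a normal state. Then there is $h\in\mathcal M$ with $0\le h\le1$ and $\omega(s(h))=1$ such that $\rho(h)=0$ for all $\rho\in\bigcup_j\Sigma_j$.*

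*Proof:* Let $\rho\in\Sigma_j$. A maximal orthogonal family of nonzero projections in the kernel of $\rho$ has sum $1$. Its finite partial sums show that
$$\inf_{0\le a\le1}\big(\omega(1-a)+\rho(a)\big)=0 .$$
The expression in brackets is affine in $a$, and affine and $w^*$-continuous in $\rho$. By the minimax theorem [Fa],
$$\inf_{0\le a\le1}\ \max_{\rho\in\Sigma_j}\big(\omega(1-a)+\rho(a)\big)=0 .$$

Fix $\varepsilon>0$ and a sequence $(j_k)_{k\ge1}$ in which every index occurs infinitely often. Choose $0\le a_k\le1$ such that
$$\omega(1-a_k)+\rho(a_k)\le\varepsilon4^{-k}\qquad\text{for all }\rho\in\Sigma_{j_k}.$$
Put $b_n=\sum_{k\le n}2^k(1-a_k)$. Since inversion reverses the operator order, $(1+b_n)^{-1}$ decreases strongly to some $h_\varepsilon$ with $0\le h_\varepsilon\le1$. From $1-(1+b_n)^{-1}\le b_n$ and the normality of $\omega$ we get
$$\omega(1-h_\varepsilon)\le\sum_k2^k\varepsilon4^{-k}=\varepsilon .$$

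The convex function $t\mapsto(1+2^k(1-t))^{-1}$ lies below its chord on $[0,1]$, hence below $t+2^{-k}$. Therefore
$$h_\varepsilon\le\big(1+2^k(1-a_k)\big)^{-1}\le a_k+2^{-k}\qquad\text{for all }k.$$
If $\rho\in\Sigma_j$, it follows that $\rho(h_\varepsilon)\le\varepsilon4^{-k}+2^{-k}\|\rho\|$ for infinitely many $k$. Thus $\rho(h_\varepsilon)=0$.

Finally let $h=\sum_{m\ge1}2^{-m}h_{1/m}$. The series converges in norm, so $\rho(h)=0$ for all $\rho\in\bigcup_j\Sigma_j$. Moreover $s(h)\ge h_{1/m}$ for all $m$, whence $\omega(s(h))=1$. ∎

We shall also use the well-known inequalities
$$\|p\varphi\|^2+\|(1-p)\varphi\|^2\le\|\varphi\|^2,\qquad\|\varphi p\|^2+\|\varphi(1-p)\|^2\le\|\varphi\|^2\tag{3}$$
for $\varphi\in\mathcal M^*$ and projections $p$. To see the first one, let $a,b$ be in the unit ball of $\mathcal M$, and let $\sigma,t\ge0$ with $\sigma^2+t^2=1$. The element $c=\sigma ap+tb(1-p)$ satisfies $cc^*\le1$. Evaluating $\varphi$ on such elements gives $\sigma\|p\varphi\|+t\|(1-p)\varphi\|\le\|\varphi\|$, and it remains to optimize in $(\sigma,t)$. The second inequality is symmetric.

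**Theorem 9.** *Let $X$ be the predual of a von Neumann algebra $\mathcal M$, or more generally an L-embedded subspace of it. Let $\mathcal S$ be a semigroup of contractions on $X$ which admits an ergodic net. Let $D\subset X$ be separable and let $\omega$ be a normal state.*

*Then there is $h\in\mathcal M$ with $0\le h\le1$ and $\omega(s(h))=1$ such that*
$$\|h(A_\alpha\varphi-E\varphi)\|+\|(A_\alpha\varphi-E\varphi)h\|\to0\tag{4}$$
*for every $\varphi\in D$ and every $\mathcal S$-ergodic net $(A_\alpha)$. In particular, if $\mathcal M_*$ is separable, one injective $h$ works for all $\varphi\in X$.*

*Proof:* Since $\|A_\alpha-E\|\le2$, it is enough to obtain (4) on a dense sequence $(\varphi_j)$ in $D$. Put $\psi_j=\varphi_j-E\varphi_j$ and $\lambda_j=\lambda(\psi_j)$. Then
$$E\psi_j=0,\qquad A_\alpha\psi_j=A_\alpha\varphi_j-E\varphi_j,\qquad\|A_\alpha\psi_j\|\to\lambda_j .$$
Indices with $\lambda_j=0$ satisfy (4) for any $h$, so we discard them. If none is left, take $h=1$.

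By Proposition 6(a) and Lemma 1, $K(\psi_j)$ is a $w^*$-compact convex subset of $\mathcal M_s$. By Proposition 6(b) and the Hahn–Banach theorem, there is $f_j\in\mathcal M$ of norm one such that
$$z(f_j)=\|z\|=\lambda_j\qquad\text{for all }z\in K(\psi_j).$$
For such $z$, the functionals $zf_j$ and $f_jz$ have norm at most $\lambda_j$ and take the value $\lambda_j$ at $1$. Hence they are positive. They are also singular. So the sets
$$\Sigma_j=\{zf_j+f_jz\mid z\in K(\psi_j)\}$$
satisfy the hypotheses of Lemma 8. Let $h$ be given by that lemma.

Fix $j$ and $0<t<1$, and let $p=1_{[t,1]}(h)$. Since $p\le h/t$, positivity gives
$$z(f_jp)=z(pf_j)=0\qquad\text{for all }z\in K(\psi_j).$$
Let $(A_\alpha)$ be any $\mathcal S$-ergodic net and put $\delta_\alpha=A_\alpha\psi_j$. All $w^*$-cluster points of $(\delta_\alpha)$ belong to $K(\psi_j)$. Therefore
$$\delta_\alpha\big(f_j(1-p)\big)\to\lambda_j,\qquad\delta_\alpha\big((1-p)f_j\big)\to\lambda_j .$$
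Thus $\|(1-p)\delta_\alpha\|$ and $\|\delta_\alpha(1-p)\|$ have lower limit at least $\lambda_j$. As $\|\delta_\alpha\|\to\lambda_j$, the inequalities (3) yield
$$\|p\delta_\alpha\|+\|\delta_\alpha p\|\to0 .$$
Since $\|h(1-p)\|\le t$, we conclude that
$$\limsup_\alpha\big(\|h\delta_\alpha\|+\|\delta_\alpha h\|\big)\le2t\lambda_j .$$
Letting $t\to0$ proves (4). For the last assertion take $D=X$ and $\omega$ faithful. ∎

*Remarks:*

1. The projections $p_t=1_{[t,1]}(h)$ satisfy $\omega(p_t)\to1$ as $t\to0$. Each of them is the product of $h$ with a bounded Borel function of $h$. So (4) holds with $p_t$ in place of $h$.
2. Assertion (4) is stronger than convergence in measure, because $h$ does not depend on $\alpha$. Let $I_n$ run through the dyadic subintervals of $[0,1]$. The functions $|I_n|^{-1}1_{I_n}$ tend to $0$ in measure. By Lebesgue's differentiation theorem, no strictly positive bounded $h$ makes them norm-null.

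**Corollary 10.** *Let $\tau$ be a faithful normal semifinite trace on $\mathcal M$, and let $X$ be $L^1(\mathcal M,\tau)$ or an L-embedded subspace of it. Let $\mathcal S$ be a semigroup of contractions on $X$ with an ergodic net $(A_\alpha)$. Then*
$$\|(A_\alpha x-Ex)e\|_r+\|e(A_\alpha x-Ex)\|_r\to0$$
*for all $x\in X$, all $0<r<1$ and all projections $e$ with $\tau(e)<\infty$. If $\tau$ is finite, then $A_\alpha x\to Ex$ in $L^r(\mathcal M,\tau)$, and hence in measure.*

*Proof:* Let $e\ne0$. Apply Theorem 9 to $D=\{x\}$ and $\omega=\tau(e\,\cdot\,e)/\tau(e)$. Put $\delta_\alpha=A_\alpha x-Ex$, and define $u$ by $1/r=1+1/u$. Hölder's inequality and the $r$-triangle inequality [FK] give
$$\|\delta_\alpha e\|_r^r\le\big(\|\delta_\alpha p_t\|_1\,\|e\|_u\big)^r+\big(2\|x\|_1\,\|(1-p_t)e\|_u\big)^r .$$
For fixed $t$, the first term tends to $0$ by Remark 1.

The operators $e(1-p_t)e$ are positive contractions in the finite algebra $e\mathcal Me$, and their traces tend to $0$ as $t\to0$. Hence
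$$\|(1-p_t)e\|_u^u=\tau\big((e(1-p_t)e)^{u/2}\big)\to0 .$$
This proves $\|\delta_\alpha e\|_r\to0$. The other side is symmetric. ∎

Note that the contractions need only be defined on $X$. For instance, the Cesàro means of an arbitrary contraction of the Hardy space $H^1$ converge pointwise on $H^1$ in the $H^r$-metric, for every $r<1$.

For positive operators, Lemmas 5 and 8 also give the Neveu decomposition. In [BS] it is obtained for semifinite algebras, and for groups of Markov automorphisms of $\sigma$-finite algebras.

**Corollary 11.** *Let $\mathcal M$ be $\sigma$-finite and let $\mathcal S$ be a semigroup of positive contractions on $\mathcal M_*$. Suppose that $(A_\alpha)$ satisfies (E1) and that $\|TA_\alpha-A_\alpha\|\to0$ for all $T\in\mathcal S$. Let $e$ be the supremum of the supports of the positive elements of $F$. Then there is a positive $h\in\mathcal M$ with $s(h)=1-e$ and $\|A_\alpha^*h\|\to0$.*

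*Proof:* Let $\Sigma$ be the $w^*$-compact convex set of all positive $\rho\in\mathcal M^*$ such that $\|\rho\|\le1$ and $T^{**}\rho=\rho$ for all $T\in\mathcal S$. For $\rho\in\Sigma$, Lemma 5 shows that $P\rho$ is a positive element of $F$. So $P\rho$ is supported under $e$, and $(1-e)\rho(1-e)$ is singular.

Apply Lemma 8 to the set of these compressions and to a faithful normal state. This gives an injective $h_0\ge0$ such that $h=(1-e)h_0(1-e)$ is annihilated by all of $\Sigma$. Clearly $s(h)=1-e$.

Suppose that $\|A_\alpha^*h\|$ does not tend to $0$. Then, along a subnet, there are normal states $\varphi_\alpha$ with $(A_\alpha\varphi_\alpha)(h)\ge\varepsilon>0$. Any $w^*$-cluster point $\rho$ of $(A_\alpha\varphi_\alpha)$ lies in $\Sigma$ and satisfies $\rho(h)\ge\varepsilon$, a contradiction. ∎

## §5 On the hypotheses

The first two examples show that both (E2) and (E3) are needed, even for amenable groups of positive isometries of commutative $L^1$-spaces.

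**Example 12.** Let the group of finitely supported permutations of $\mathbb N$ act on $L^1(\{-1,1\}^{\mathbb N})$ by permuting the coordinate functions, $T_gr_k=r_{g(k)}$. Let $\sigma_n$ be the transposition of $1$ and $n+1$, and put
$$A_n=\frac1{n!}\sum_{g\in{\rm Sym}(n)}T_{g\sigma_n}.$$
These are averages over a left Følner sequence, so (E1) and (E2) hold. But $A_nr_1=r_{n+1}$ does not converge in measure.

**Example 13.** Let the $ax+b$ group act on $L^1(\mathbb R)$ by $T_{a,b}x(t)=a^{-1}x((t-b)/a)$. Let $I_n=[0,1]$ for even $n$ and $I_n=[1,2]$ for odd $n$, and put
$$A_nx=\int_{I_n}T_{1/n,b}\,x\;db .$$
This is the convolution of $1_{I_n}$ with $nx(n\,\cdot)$, so $\|A_nx-(\int x)1_{I_n}\|_1\to0$. The group preserves the integral, hence (E3) holds as well as (E1). Yet $(A_nx)$ does not converge in measure on $[0,2]$ if $\int x\neq0$.

Contractivity cannot be weakened to a bound close to $1$.

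**Example 14.** Let $\varepsilon>0$, and let $a\in\{0,1\}^{\mathbb Z}$ be such that $\frac1n\sum_{0\le k<n}a_k$ diverges. Let $\sigma$ be the shift $e_k\mapsto e_{k+1}$ on $\ell^1(\mathbb Z)$. On $\mathbb C\oplus_1\ell^1(\mathbb Z)$ define
$$T(t,y)=\big(t+\varepsilon\langle a,y-\sigma y\rangle,\ \sigma y\big).$$
Then $T^n(t,y)=(t+\varepsilon\langle a,y-\sigma^ny\rangle,\sigma^ny)$, so $\|T^n\|\le1+\varepsilon$ for all $n\in\mathbb Z$. The first coordinate of the $n$-th Cesàro mean of $(0,e_0)$ is $\varepsilon\big(a_0-\frac1n\sum_{0\le k<n}a_k\big)$, which diverges.

The existence of the projection $E$ makes sense without any averages, and there our argument does not apply.

**Question:** Let $G$ be a non-amenable group of isometries of an L-embedded space. Is there a contractive projection $E$ onto the fixed vectors such that $Eg=E$ for all $g\in G$?
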